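# Near-Optimal Generalization Bounds for Noisy Quantum Kernel Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalization error of a noisy quantum kernel machine can be bounded through the average purity of its encoded states. That bound assumes exact expectation values and diverges when the explicit regularization is removed. Here we determine, up to logarithmic factors, the best worst-case error achievable with any given encoding, noise, regularization strength and number of measurement shots. It is set by a single quantity, the resolved kernel rank $r$, which counts the features that rise above the measurement noise. With $m$ training examples, the minimax excess error is $\sqrt{(1+r)/m}$, up to logarithms that involve neither the Hilbert-space dimension nor the number of shots. As a consequence, the purity bound holds with a larger effective regularization, to which decoherence and shot noise contribute additively. We also prove a bound that requires no regularization and no margin. For $N$ subsystems subject to independent output noise and read with subexponentially many shots, it gives a sharp learning threshold at $2^{N\mathsf C}$ examples, where $\mathsf C$ is the classical capacity of the noise channel.

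## I. Introduction

A quantum kernel machine maps an input $x$ to a state $\rho(x)$ of a fixed physical system and trains only the observable that is read out [1,2]. Since real devices are open systems, it is natural to ask how noise changes the amount of data needed for training.

Heyraud, Li, Denis, Le Boité and Ciuti [1] studied this question for weight vectors with $\Lambda\|w\|^2\le1$. They showed that, with probability at least $1-\delta$ over $m$ examples, the true risk and the empirical $\eta$-margin risk obey

$$
\mathcal R^*(f)-\mathcal R_\eta(f)\le 2\sqrt{\frac{T}{\eta^2\Lambda\, m}}+\Delta_\delta,
\qquad \Delta_\delta=3\sqrt{\frac{\ln(2/\delta)}{2m}} . \tag{1}
$$

Here $T$ is the average purity of the training states minus the purity of their average. They concluded that decoherence acts as an implicit regularization. In Eq. (1), however, noise only rescales the explicit regularizer, and nothing is left as $\Lambda\to0$. Xu et al. [3] have since shown that, with exact expectation values, isotropic noise is precisely such a rescaling. They also showed that amplitude damping can increase Hilbert–Schmidt distances, and hence $T$.

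Other complexity measures have been developed. Banchi, Pereira and Pirandola [4] bounded the single-shot generalization error by a Rényi mutual information, and Ref. [5] considers several copies of the state. Dimension- and margin-based bounds appear in Refs. [6–8]. Closest to our approach, Hu et al. [9] defined the resolvable expressive capacity of a fixed measurement, which counts the functions that survive shot noise. Its effect on regression was analyzed by statistical mechanics in Ref. [10], and Refs. [11,12] give further results on finite-shot regression. To our knowledge, no earlier work gives matching upper and lower bounds for every encoding and every number of shots.

In this article we obtain such bounds, up to logarithms. The measurement itself may be trained, and the noise is arbitrary. The governing quantity is at most each of the complexity terms of Refs. [1] and [4], in their respective settings and on the same states. It differs from the capacity of Ref. [9] by an optimization over measurements and by an additional term, which we show cannot be dropped.

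Section II describes the model. Section III introduces the resolved kernel rank and states the main theorems. Section IV treats unregularized machines and the capacity threshold, and Sec. V concludes. The proofs are in Appendices A–D.

## II. General scheme

### A. Encoded states

An encoding is any map $x\mapsto\rho(x)$ into the density matrices of a $d$-dimensional system. This includes the output of an input-dependent Lindblad evolution, such as the driven-dissipative spin chains of Ref. [1]. The training set $\mathcal D=\{(x_i,y_i)\}_{i=1}^m$ is drawn independently from an unknown distribution, with labels $y_i=\pm1$. We write $\rho_i=\rho(x_i)$, $\langle A\rangle_i=\mathrm{Tr}[\rho_iA]$ and $\mathrm{Var}_i(A)=\langle A^2\rangle_i-\langle A\rangle_i^2$.

### B. Decoding with finitely many shots

A readout $f$ consists of a finite POVM $\{M_\alpha\}$, real outcome values $a_\alpha$ and an intercept $b$. Measuring $S$ independent copies of $\rho(x)$ gives the output

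$$
z=b+\frac1S\sum_{s=1}^S a_{\alpha_s}.
$$

The predicted label is $\operatorname{sgn}z$, with $\operatorname{sgn}0=1$. For $S=\infty$, $z$ is replaced by its expectation. The regularized class is

$$
\mathcal H_\Lambda=\Big\{f:\ \Lambda\sum_\alpha a_\alpha^2\,\mathrm{Tr}M_\alpha\le1,\ \ \Lambda b^2\le1\Big\}.
$$

For the spectral measurement of an observable $A$, the sum equals $\mathrm{Tr}A^2$. This is $\|w\|^2$ if $w$ lists the components of $A$ in an orthonormal operator basis. At $S=\infty$, the class therefore contains all the centered trial functions covered by Eq. (1).

We set

$$
\kappa=\frac1{\eta\sqrt\Lambda},\qquad L=\ln(e\kappa m),
$$

and assume $\kappa\ge1$. The letter $C$ denotes universal positive constants, whose value may change between occurrences.

### C. Risks and training procedures

Let $\Phi_\eta(u)=\min\{1,\max\{0,1-u/\eta\}\}$. We use three risks:

$$
\mathcal R^*(f)=\Pr[\operatorname{sgn}z\ne y],\qquad
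\mathcal R^*_\eta(f)=\mathbb E\,\Phi_\eta(yz),\qquad
\mathcal E^*_\eta(f)=\mathbb E\,\Phi_\eta(yz+\eta/2).
$$

Expectations include the shots. Removing the star denotes the empirical version, in which $(x,y)$ is uniform on $\mathcal D$ and the shots are still averaged over. The third risk is the error probability of a detector of resolution $\eta$, whose threshold is uniform in $[-\eta/2,\eta/2]$.

A training procedure is any rule, possibly randomized, that maps $\mathcal D$ to some $\hat f\in\mathcal H_\Lambda$. It may use full knowledge of the encoding. The minimax excess error of the encoding is

$$
\mathfrak M_m=\inf_{\hat f}\ \sup_{\text{distributions}}\ \Big[\mathbb E\,\mathcal E^*_\eta(\hat f)-\inf_{f\in\mathcal H_\Lambda}\mathcal E^*_\eta(f)\Big].
$$

## III. Resolved kernel rank and decoherence

### A. Resolved kernel rank

Let $I=\{x_1,\dots,x_k\}$ be a set of distinct inputs with mean state $\bar\rho$. Put $\delta\rho_i=\rho_i-\bar\rho$. The signal and the quantum noise of an observable are

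$$
G(A)=\frac1k\sum_j\big(\mathrm{Tr}[\delta\rho_jA]\big)^2,\qquad V(A)=\frac1k\sum_j\mathrm{Var}_j(A).
$$

The nonzero eigenvalues of the quadratic form $G$ are those of the centered quantum kernel. For Hermitian $A_1,\dots,A_k$, define

$$
Q=\sum_iG(A_i)+\frac1S\sum_iV(A_i)+\frac1{S^2}\Big\|\sum_iA_i^2\Big\|_\infty+\eta^2\Lambda\sum_i\mathrm{Tr}A_i^2 . \tag{2}
$$

The **resolved kernel rank** is

$$
r(I)=\frac1k\ \sup_{A_1,\dots,A_k}\ \frac{\big(\sum_i\mathrm{Tr}[\delta\rho_iA_i]\big)^2}{Q}, \tag{3}
$$

with $0/0=0$. This definition also makes sense at $\Lambda=0$. We write $r_{\mathcal D}$ for the maximum of $r(I)$ over sets of training inputs, and $r_m$ for its supremum over all sets of at most $m$ inputs.

### B. Spectral form and behavior under noise

We compare $r$ with three known quantities:

$$
T(I)=\frac1k\sum_i\mathrm{Tr}\rho_i^2-\mathrm{Tr}\bar\rho^2,\qquad
B(I)=\Big(\mathrm{Tr}\sqrt{\tfrac1k\textstyle\sum_i\rho_i^2}\Big)^2,
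$$

$$
K(I)=\max_{\text{POVM }\{\Pi_i\}}\sum_i\mathrm{Tr}[\rho_i\Pi_i]=\min\{\mathrm{Tr}\,\tau:\ \tau\ge\rho_i\ \ \forall i\}. \tag{4}
$$

The first is the kernel trace of Ref. [1], and the second is the complexity of Ref. [4]. The ratio $K/k$ is the optimal probability of identifying a uniformly chosen $\rho_i$ from one copy. The second equality in Eq. (4) is the duality of Ref. [13].

**Proposition 1.**

(a) *Let $\Lambda>0$. For a state $\omega$, let $s_j(\omega)$ be the generalized eigenvalues of $G$ relative to the form $V(A)/S+\mathrm{Tr}[\omega A^2]/S^2+\eta^2\Lambda\,\mathrm{Tr}A^2$. Then*

$$
r(I)=\min_\omega\sum_j\frac{s_j(\omega)}{1+s_j(\omega)}\le\min\{k-1,\ d^2-1\}.
$$

(b) *If $\rho_i\ge\mu\mathbb 1$ for all $i$, with $\mu\ge0$, then*

$$
r(I)\le\frac{T(I)}{\nu},\qquad \nu=\eta^2\Lambda+\frac\mu S+\frac1{dS^2}. \tag{5}
$$

*For finite $S$, also $r(I)\le S^2B(I)$ and $r(I)\le SK(I)$.*

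(c) *Applying a fixed unital channel after the encoding cannot increase $r(I)$. At $\Lambda=0$ the same holds for every channel.*

Part (a) says that $r$ counts the features whose signal-to-noise ratio is of order one or larger. At $S=\infty$ it is the usual effective dimension of a kernel [14]. If the last two terms of Eq. (2) are dropped and the measurement is fixed, it is the resolvable expressive capacity of Ref. [9], without the constant feature.

The $S^{-2}$ term accounts for rare outcomes, and it matters. Take $\rho_i=(1-p)|0\rangle\langle0|+p|i\rangle\langle i|$ with $k\ge2$, $pS\le1$ and $\Lambda=0$. Since $\|\delta\rho_i\|_1\le2p$, this term gives $r\le4k(pS)^2$. Without it, the choice $A_i=|i\rangle\langle i|$ would give at least $kpS/8$. The ratio of the two is unbounded as $pS\to0$.

### C. Role of the rank in the generalization error

The following two theorems are our main result. Both hold for every encoding, every $S\in\{1,2,\dots,\infty\}$ and all $\eta,\Lambda>0$ with $\kappa\ge1$.

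**Theorem 1.** *With probability at least $1-\delta$, every $f\in\mathcal H_\Lambda$ satisfies*

$$
\mathcal R^*(f)\le\mathcal R^*_\eta(f)\le\mathcal R_\eta(f)+CL^{7/2}\sqrt{\frac{1+r_{\mathcal D}}m}+\Delta_\delta .
$$

*The second inequality also holds with $\mathcal E$ in place of $\mathcal R$.*

**Theorem 2.** *The minimax excess error satisfies*

$$
\frac1{CL^{5/2}}\sqrt{\frac{1+r_m}m}\ \le\ \mathfrak M_m\ \le\ CL^{7/2}\sqrt{\frac{1+r_m}m}.
$$

*The lower bound also holds when $\mathcal E^*_\eta$ is replaced by the misclassification risk $\mathcal R^*$.*

The lower bound applies to each encoding separately. Thus no further knowledge of the Hamiltonian or of the dissipation can improve the worst-case rate by more than a factor $CL^6$. The theorems also extend the purity bound.

**Corollary 1.** *Let $T$ be as in Eq. (1), and let $\mu$ be the smallest eigenvalue of any training state. With probability at least $1-\delta$, every $f\in\mathcal H_\Lambda$ satisfies*

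$$
\mathcal R^*(f)-\mathcal R_\eta(f)\le\frac{CL^4}{\sqrt m}\left(1+\frac{T}{\eta^2\Lambda+\mu/S+1/(dS^2)}\right)^{1/2}+\Delta_\delta . \tag{6}
$$

At $S=\infty$ this is Eq. (1) up to the logarithmic factor. At finite $S$, the power-law divergence in $1/\eta$ and $1/\Lambda$ becomes polylogarithmic.

For example, global depolarization $\rho\mapsto v\rho+(1-v)\mathbb 1/d$ multiplies $T$ by $v^2$, which is the rescaling found in Ref. [3]. It also gives $\mu/S\ge(1-v)/(dS)$, a contribution that retuning $\Lambda$ cannot undo. For the quadratic loss, the equivalence of feature noise and a ridge penalty is classical [15]. Equation (6) is a counterpart for classification that holds uniformly over trained quantum measurements.

## IV. Noisy machines without regularization

### A. A bound with no norm constraint and no margin

The remaining dependence on $\eta$ and $\Lambda$ can be removed entirely if $r$ is replaced by a cruder quantity.

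**Theorem 3.** *Let $S$ be finite, and let $K$ be the quantity (4) for the training states. With probability at least $1-\delta$, every readout, with any POVM, outcome values and intercept, satisfies*

$$
\mathcal R^*(f)\le\mathcal R(f)+4S\sqrt{\frac{K\ln(7K)}m}+\Delta_\delta .
$$

A machine can therefore overfit only to the extent that its training states can be told apart from a single copy. By contrast, a single-shot bound applied to $\rho(x)^{\otimes S}$ involves a complexity that can grow exponentially with $S$.

### B. Local noise and system size

Let $\mathcal N$ be any finite-dimensional channel, and let $\mathsf C$ be its classical capacity in bits. Consider encodings $\rho(x)=\mathcal N^{\otimes N}(\rho_0(x))$, where the states $\rho_0(x)$ are arbitrary and may be entangled.

**Corollary 2.** *Let $m=\lceil2^{NR}\rceil$ with $R>0$, and let $\ln S=o(N)$.*

(a) *If $R>\mathsf C$, then for fixed $\delta$ the excess of $\mathcal R^*$ over $\mathcal R$ in Theorem 3 is exponentially small in $N$. This is uniform over encodings, distributions and readouts.*

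(b) *If $R<\mathsf C$, there are encodings with the following property. Every training procedure has expected risk at least $1/2-o(1)$ on some distribution for which a readout with values $\pm1$ has risk $o(1)$.*

For qubit depolarizing noise that shrinks the Bloch vector by $v$, one has $\mathsf C=1-h\big((1-v)/2\big)$, where $h$ is the binary entropy [16]. For comparison, take uniformly distributed computational-basis inputs. A class containing $\pm1$-valued observables, with $\eta\le1$, has $\kappa^2\ge2^N$. Equation (1) then requires $m\gtrsim(1+v^2)^N$, which is also the value of $B$ for this distribution. At $v=1/2$ this is about $2^{0.32N}$ examples, whereas the threshold is about $2^{0.19N}$.

For $S=1$, Corollary 2 is a close relative of quantum soft covering [17]. The new point is that the threshold persists for unbounded observables and subexponentially many shots. Capacity also appears in the dual problem of learning noisy states [18].

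## V. Conclusion

The resolved kernel rank determines the minimax error of every noisy quantum kernel machine up to logarithms. It places the explicit regularizer, the shot noise and the effect of rare outcomes in one expression, and the purity bound follows from it. Without any regularizer, the classical capacity of the noise gives the exact worst-case exponent of the number of examples.

These results have limits. The constants and the powers of $L$ are not optimized, so Eq. (1) may be numerically smaller for small, strongly regularized machines. Optimality refers to the worst data distribution for a given encoding. We do not claim that the dependence on $S$ in Theorem 3 is tight. Finally, we have counted labeled examples, and the number of device runs needed to minimize the empirical risk is a separate question.

## Appendix A: Properties of the rank

We prove Proposition 1.

**(a)** By homogeneity,

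$$
k\,r(I)=\sup_{A_1,\dots,A_k}\Big[2\sum_i\mathrm{Tr}[\delta\rho_iA_i]-Q\Big].
$$

Write $\|\sum_iA_i^2\|_\infty=\max_\omega\sum_i\mathrm{Tr}[\omega A_i^2]$. The resulting objective is concave in the $A_i$ and affine in $\omega$, which ranges over a compact convex set. The minimax theorem therefore allows us to optimize over the $A_i$ first. Let $N_\omega$ be the noise form in the statement. Maximizing each quadratic gives $k\operatorname{tr}[(G+N_\omega)^{-1}G]$, which is $k$ times the stated sum. The form $G$ has rank at most $\min\{k-1,d^2-1\}$.

**(b)** Let $A^\circ$ be the traceless part of $A$. We have

$$
\mathrm{Var}_j(A)\ge\mu\,\mathrm{Tr}(A-\langle A\rangle_j)^2\ge\mu\,\mathrm{Tr}(A^\circ)^2,\qquad
\Big\|\sum_iA_i^2\Big\|_\infty\ge\frac1d\sum_i\mathrm{Tr}(A_i^\circ)^2 .
$$

Hence $Q\ge\nu\sum_i\mathrm{Tr}(A_i^\circ)^2$. By Cauchy–Schwarz, the numerator in Eq. (3) is at most $kT(I)\sum_i\mathrm{Tr}(A_i^\circ)^2$. This proves Eq. (5).

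Hölder's inequality for block rows and columns gives

$$
\Big|\sum_i\mathrm{Tr}[\delta\rho_iA_i]\Big|\le\mathrm{Tr}\Big[\Big(\sum_i\delta\rho_i^2\Big)^{1/2}\Big]\ \Big\|\sum_iA_i^2\Big\|_\infty^{1/2}.
$$

Since $\sum_i\delta\rho_i^2\le\sum_i\rho_i^2$, we obtain $r\le S^2B$.

Finally, put $\tilde A_i=A_i-\mathrm{Tr}[\bar\rho A_i]$. Then $G(A_i)+V(A_i)=\mathrm{Tr}[\bar\rho\tilde A_i^2]$, so $\sum_i\mathrm{Tr}[\bar\rho\tilde A_i^2]\le SQ$. The operators $\Pi_i=\bar\rho^{-1/2}\rho_i\bar\rho^{-1/2}/k$ form a POVM on the support of $\bar\rho$. By Cauchy–Schwarz,

$$
\big(\mathrm{Tr}[\rho_i\tilde A_i]\big)^2\le k\,\mathrm{Tr}[\rho_i\Pi_i]\ \mathrm{Tr}\big[(\bar\rho^{1/2}\tilde A_i)^2\big]\le k\,\mathrm{Tr}[\rho_i\Pi_i]\ \mathrm{Tr}[\bar\rho\tilde A_i^2].
$$

Since $\mathrm{Tr}[\rho_i\tilde A_i]=\mathrm{Tr}[\delta\rho_iA_i]$, Cauchy–Schwarz in the index $i$ gives $r\le SK$.

**(c)** Given observables $A_i$ for the states $\mathcal N(\rho_i)$, use $\mathcal N^\dagger(A_i)$ for the states $\rho_i$. All expectation values are unchanged. The Kadison–Schwarz inequality $\mathcal N^\dagger(A)^2\le\mathcal N^\dagger(A^2)$ shows that the second and third terms of Eq. (2) do not increase. If $\mathcal N$ is unital, then $\mathcal N^\dagger$ preserves the trace, so the fourth term does not increase either. ∎

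## Appendix B: Generalization and Rademacher complexity

In Appendices B and C we rescale the outputs so that $\eta=1$ and $\Lambda=\kappa^{-2}$. The $\sigma_i$ are independent uniform signs.

For a loss class $\{\ell_f\}$, let $\mathfrak R_{\mathcal D}=\frac1m\mathbb E_\sigma\sup_f\sum_i\sigma_i\ell_f(x_i,y_i)$. We use two standard results.

- For losses in $[0,1]$, with probability at least $1-\delta$, every true risk exceeds its empirical version by at most $2\mathfrak R_{\mathcal D}+\Delta_\delta$. The expected supremum of this difference is at most $2\,\mathbb E\,\mathfrak R_{\mathcal D}$ [19, Theorem 3.3 and its proof].
- Suppose that a subset of $[-1,1]^m$ is covered by $N(\epsilon)$ sup-norm balls of radius $\epsilon$. Then its Rademacher complexity is at most $4\alpha+12m^{-1/2}\int_\alpha^1\sqrt{\ln N(\epsilon)}\,d\epsilon$ for every $\alpha\in(0,1]$. This is Dudley's bound, in the form used in Ref. [20].

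For the losses $\ell_f=\mathbb E\,\Phi_1(yz+\theta)$ with $\theta\in\{0,\frac12\}$, we shall prove

$$
\mathfrak R_{\mathcal D}\le CL^{7/2}\sqrt{(1+r_{\mathcal D})/m}. \tag{B1}
$$

This gives Theorem 1. Applied to empirical risk minimization, it also gives the upper bound in Theorem 2.

We may assume $m\ge2$. It also suffices to treat finite $S$. Indeed, the losses at $S$ and at $\infty$ differ uniformly by at most $\kappa/\sqrt S$, and the rank at $S$ is at most the rank at $\infty$.

### 1. Reduction to characteristic functions

The ramp has the representation

$$
\Phi_1(u)=\frac12-\frac2\pi\int_0^\infty\sin(t/2)\,\sin\!\big(t(u-\tfrac12)\big)\,\frac{dt}{t^2}.
$$

Since $\mathbb E|z|\le2\kappa$, the frequencies $t<1/(\kappa m)$ contribute at most $3/(\pi m)$ to $\ell_f$ in absolute value. The frequencies $t>m$ contribute at most $2/(\pi m)$.

The shots are independent, so

$$
\mathbb E\,e^{\mathrm it(z-b)}=\chi\big(\mathrm{Tr}[\rho(x)W]\big),\qquad
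\chi(w)=\Big(1+\frac wS\Big)^S,\qquad
W=S\sum_\alpha\big(e^{\mathrm ita_\alpha/S}-1\big)M_\alpha .
$$

By the Kadison–Schwarz inequality and $|e^{\mathrm iu}-1|\le|u|$, the operator $W$ lies in the convex set

$$
\mathcal W_t=\{W:\ \|\mathbb 1+W/S\|_\infty\le1,\ \ \|W\|_2\le t\kappa\}.
$$

Define

$$
\mathfrak c(t)=\frac1m\,\mathbb E\sup_{W\in\mathcal W_t}\Big|\sum_i\sigma_i\,\chi(\mathrm{Tr}[\rho_iW])\Big|.
$$

Split the training set by label. Within each part, $b$ and $\theta$ contribute only a common phase. By Jensen's inequality, restricting the sum in $\mathfrak c(t)$ to one part cannot increase its expected supremum. Therefore

$$
\mathfrak R_{\mathcal D}\le\frac2m+\frac2\pi\int_{1/(\kappa m)}^m\min\{1,2/t\}\ \mathfrak c(t)\,\frac{dt}t . \tag{B2}
$$

All values $\mathrm{Tr}[\rho W]$ lie in the convex set $\Omega=\{w\in\mathbb C:|1+w/S|\le1,\ |w|\le t\kappa\}$. On $\Omega$ we have $|\chi|\le1$ and $|\chi'|\le1$, so $\chi$ is 1-Lipschitz there.

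### 2. A counting lemma

The following is the argument of Alon, Ben-David, Cesa-Bianchi and Haussler [21], written for an arbitrary separation relation.

Let $\Gamma$ be a set of at most $q$ symbols, with $q\ge2$. Some unordered pairs of distinct symbols are declared *separated*. A *cube* of $F\subseteq\Gamma^m$ is a set of coordinates, together with a separated pair $\{u_i,v_i\}$ at each of them, such that every selection from these pairs occurs in some element of $F$.

**Lemma B1.** *Let $F$ be nonempty. Suppose that any two of its elements are separated at some coordinate, and that every cube has at most $D$ coordinates. Then, with $Y=mq^2$,*

$$
\ln|F|\le(1+D\log_2Y)\ln Y .
$$

*Proof.* We show by induction on $j$ that a pairwise separated family with $|F|\ge Y^j$ has at least $2^j$ cubes. For $j=0$ there is the empty cube.

For $j\ge1$, form at least $(Y^j-1)/2$ disjoint pairs of elements. Assign to each pair a separating coordinate and the two symbols found there. There are at most $(Y-mq)/2$ possible assignments, so some $(i,\{u,v\})$ occurs at least $Y^{j-1}$ times.

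The subfamilies with symbol $u$ and with symbol $v$ at coordinate $i$ thus have at least $2^{j-1}$ cubes each, and none of these cubes uses $i$. Every such cube is a cube of $F$. A cube common to both subfamilies gives a further cube of $F$, by adjoining $(i,\{u,v\})$. This completes the induction.

There are at most $Y^D$ cubes with at most $D$ coordinates. Hence $\lfloor\log_Y|F|\rfloor\le D\log_2Y$. ∎

### 3. Large cubes force a large rank

**Lemma B2.** *Let $0<\epsilon\le1$, and let $I$ contain $k\ge36$ inputs. Suppose that $u_i,v_i\in\Omega$ satisfy $|\chi(u_i)-\chi(v_i)|\ge\epsilon$. Suppose also that every selection from these pairs is matched by $(\mathrm{Tr}[\rho_iW])_i$, to within $\epsilon/16$ in each coordinate, for some $W\in\mathcal W_t$. Then*

$$
k\le\frac{1024\,r(I)}{\epsilon^2}\Big(2+t^2+2\ln\frac6\epsilon\Big).
$$

*Proof.* Name the points so that $|\chi(u_i)|\ge\epsilon/2$. By the Lipschitz property, $|v_i-u_i|\ge\epsilon$. Let $e_i=(v_i-u_i)/|v_i-u_i|$.

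Given signs $\sigma$, make a random selection as follows. If $\sigma_i=-1$, select $u_i$. If $\sigma_i=1$, select $v_i$ with probability $\epsilon/(4|v_i-u_i|)$, and $u_i$ otherwise. Let $W_\sigma$ be the average of the corresponding operators. It lies in $\mathcal W_t$ by convexity, and $w_{j\sigma}=\mathrm{Tr}[\rho_jW_\sigma]$ satisfies

$$
\Big|w_{j\sigma}-u_j-\frac\epsilon8(1+\sigma_j)e_j\Big|\le\frac\epsilon{16}. \tag{B3}
$$

In particular, $|\chi(w_{j\sigma})|\ge\epsilon/2-5\epsilon/16\ge\epsilon/6$.

A characteristic function of this size forces a small quantum variance. For an operator $X$, write $[X]^2=(X^\dagger X+XX^\dagger)/2$. Since $\mathbb 1+W_\sigma/S$ is a contraction,

$$
\mathrm{Tr}\big(\rho_j[W_\sigma-w_{j\sigma}]^2\big)\le S^2\big(1-|\chi(w_{j\sigma})|^{2/S}\big)\le2S\ln(6/\epsilon). \tag{B4}
$$

Let $A_i$ be the Hermitian part of $\bar e_i\,\mathbb E[\sigma_iW_\sigma]$. The square of the Hermitian part of $X$ is at most $[X]^2$. Moreover, Parseval's identity gives $\sum_i[\mathbb E\,\sigma_iX_\sigma]^2\le\mathbb E\,[X_\sigma]^2$ for any operator-valued function $X_\sigma$. Apply these two facts in turn to

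$$
W_\sigma+S,\qquad W_\sigma,\qquad W_\sigma-w_{j\sigma},\qquad w_{j\sigma}-u_j-\epsilon e_j/8 .
$$

Using Eqs. (B3) and (B4), we obtain for every $j$

$$
\sum_iA_i^2\le S^2,\qquad
\sum_i\mathrm{Tr}A_i^2\le t^2\kappa^2,\qquad
\sum_i\mathrm{Var}_j(A_i)\le2S\ln\frac6\epsilon,\qquad
\sum_i\langle A_i\rangle_j^2\le\Big(\frac{3\epsilon}{16}\Big)^2 .
$$

Hence $Q\le2+t^2+2\ln(6/\epsilon)$. Equation (B3) also gives $\langle A_i\rangle_i\ge\epsilon/16$. Bounding the centering term by Cauchy–Schwarz,

$$
\sum_i\mathrm{Tr}[\delta\rho_iA_i]\ge\frac{k\epsilon}{16}-\frac{3\sqrt k\,\epsilon}{16}\ge\frac{k\epsilon}{32}.
$$

Inserting these $A_i$ into Eq. (3) proves the lemma. ∎

### 4. Proof of Eq. (B1)

Let $t\le m$ and $1/m\le\epsilon\le1$. Choose an $(\epsilon/16)$-net $\Gamma\subset\Omega$ with at most $q=\lceil(1+32\kappa m^2)^2\rceil$ points, and fix a rounding map onto it. Declare $u,v$ separated when $|\chi(u)-\chi(v)|\ge\epsilon$.

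Take a maximal family in $\mathcal W_t$ whose vectors $(\chi(\mathrm{Tr}[\rho_iW]))_i$ are pairwise more than $2\epsilon$ apart in the sup norm. By maximality, these vectors form a $2\epsilon$-cover. Rounding the numbers $\mathrm{Tr}[\rho_iW]$ gives a pairwise separated family $F\subseteq\Gamma^m$ of the same size.

A cube cannot use two coordinates with the same input, because those coordinates agree throughout $F$. Lemma B2 therefore bounds the size of every cube by $C(1+r_{\mathcal D})\max\{1,t\}^2L/\epsilon^2$. Since $\ln Y\le CL$, Lemma B1 gives

$$
\ln N(2\epsilon)\le C(1+r_{\mathcal D})\max\{1,t\}^2L^3/\epsilon^2 .
$$

Apply Dudley's bound with $\alpha=2/m$ to the real and imaginary parts, including both signs of each. This yields

$$
\mathfrak c(t)\le C\max\{1,t\}\,L^{5/2}\sqrt{(1+r_{\mathcal D})/m}.
$$

In Eq. (B2) we have $\min\{1,2/t\}\max\{1,t\}\le2$ and $\int dt/t\le2L$. This proves Eq. (B1). ∎

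### 5. Proof of Corollary 1

Let $\tau_i$ be the squared Hilbert–Schmidt distance from $\rho_i$ to the mean training state, so that $\sum_i\tau_i=mT$. Put $i$ in group $0$ if $\tau_i\le T$, and in group $l\ge1$ if $2^{l-1}T<\tau_i\le2^lT$. There are at most $2L$ nonempty groups, and their sizes obey $\sum_lm_l2^lT\le3mT$.

The mean minimizes the average squared distance. Every subset $I$ of group $l$ therefore has $T(I)\le2^lT$, and Eq. (5) gives $r(I)\le2^lT/\nu$. The quantity $m\mathfrak R_{\mathcal D}$ is subadditive over the groups. Applying Eq. (B1) to each group and then Cauchy–Schwarz,

$$
m\,\mathfrak R_{\mathcal D}\le CL^{7/2}\sum_l\sqrt{m_l\,(1+2^lT/\nu)}\le CL^4\sqrt{m\,(1+T/\nu)} . \qquad\blacksquare
$$

## Appendix C: Lower bound for every encoding

Both risks in Theorem 2 have the form $\frac12\mathbb E[1-y\,g_f(x)]$. For $\mathcal R^*$, we have $g_f=\mathbb E\operatorname{sgn}z$. For $\mathcal E^*_1$, we have $g_f=\mathbb E\operatorname{clip}(2z)$, where $\operatorname{clip}$ truncates to $[-1,1]$.

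Fix a set $I$ of $k\le m$ inputs, and let $r=r(I)$. Define

$$
w(J)=\mathbb E\sup_{f\in\mathcal H_\Lambda}\sum_{j\in J}\sigma_jg_f(x_j),\qquad
D=\max_{\emptyset\ne J\subseteq I}\frac{w(J)^2}{|J|}.
$$

The lower bound in Theorem 2 follows from the next two lemmas by taking the supremum over $I$.

### 1. From the rank to physical readouts

**Lemma C1.** *For either choice of $g_f$, $D\ge(1+r)/(CL^5)$.*

*Proof.* The constant readouts $\pm1$ give $D\ge1$, so we may assume $r\ge1$. Choose optimal observables in Eq. (3), and put $c_{ij}=\mathrm{Tr}[\delta\rho_jA_i]$. Normalize them so that $Q=1$ and $\sum_jc_{jj}=\sqrt{kr}$.

*Step 1: bounding the noise at each input.* The numbers $q_j=\sum_i\big[c_{ij}^2+\mathrm{Var}_j(A_i)/S\big]$ have average at most one. Let $J_0=\{j:q_j\le1\}$ and $J_l=\{j:4^{l-1}<q_j\le4^l\}$ for $l\ge1$. At most $2L$ of these sets are nonempty, and $|J_l|\le4^{1-l}k$. One of them, $J=J_l$, satisfies $\sum_{j\in J}c_{jj}\ge\sqrt{kr}/(2L)$.

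Keep only the $A_i$ with $i\in J$, and multiply them by $2^{-l}$. With $c_{ij}$ and $q_j$ redefined accordingly, and the centering still taken over $I$, we have

$$
q_j\le1\ \ (j\in J),\qquad
\sum_iA_i^2\le S^2,\qquad
\sum_i\mathrm{Tr}A_i^2\le\kappa^2,\qquad
\epsilon:=\frac1{|J|}\sum_{j\in J}c_{jj}\ge\frac1{4L}\sqrt{\frac r{|J|}} . \tag{C1}
$$

Let $A_\sigma=\sum_{i\in J}\sigma_iA_i$. Let $z_j$ be the mean of $S$ spectral measurements of $A_\sigma$ in the state $\rho_j$, minus $\mathrm{Tr}[\bar\rho A_\sigma]$. Averaging over signs and shots,

$$
\mathbb E\,\sigma_jz_j=c_{jj},\qquad\mathbb E\,z_j^2=q_j\le1 . \tag{C2}
$$

*Step 2: tail bounds.* We use three known inequalities, with $p\ge1$ an integer.

- For vectors in a Hilbert space, $\Pr\big[\|\sum\sigma_iv_i\|^2>u^2\sum\|v_i\|^2\big]\le2e^{-u^2/2}$ [22].
- The matrix Khintchine inequality gives $\mathbb E\,\mathrm{Tr}A_\sigma^{2p}\le(2p)^p\,\mathrm{Tr}\big[(\sum_iA_i^2)^p\big]$ [23].
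- By Bernstein's inequality, a sum of independent centered variables bounded by $c$, with total variance at most $v$, exceeds $\sqrt{2vp}+cp/3$ in modulus with probability at most $2e^{-p}$.

Set $p=\lceil\ln(576\kappa^2L^2m)\rceil\le CL$ and $u=\sqrt{2ep}$. Fix $j\in J$. By the first inequality, each of the conditions

$$
\|A_\sigma\|_2\le u\kappa,\qquad|\mathrm{Tr}[\delta\rho_jA_\sigma]|\le u,\qquad\mathrm{Var}_j(A_\sigma)\le u^2S
$$

fails with probability at most $2e^{-p}$. The second inequality gives $\mathbb E\,\mathrm{Tr}A_\sigma^{2p}\le(2pS^2)^p\kappa^2$. Hence the condition $\|A_\sigma\|_\infty\le uS$ fails with probability at most $\kappa^2e^{-p}$.

When all four conditions hold, Bernstein's inequality applies to the shots with $c=2u$ and $v=u^2$. It gives $|z_j|\le Z:=4up$ except with probability $2e^{-p}$. For $S=\infty$, the first two conditions alone suffice. In either case the event

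$$
\mathcal B_j=\{\|A_\sigma\|_2>u\kappa\ \text{ or }\ |z_j|>Z\}
$$

has probability at most $9\kappa^2e^{-p}\le1/(64L^2m)\le\epsilon^2/4$.

*Step 3: the readouts.* If $\|A_\sigma\|_2\le u\kappa$, let $f_\sigma$ measure $A_\sigma/(2Z)$, with intercept $-\mathrm{Tr}[\bar\rho A_\sigma]/(2Z)$. Otherwise let $f_\sigma=0$. The norm and the intercept are at most $\kappa/8$ in size, so $f_\sigma\in\mathcal H_\Lambda$.

At the input $x_j$, the variable $\operatorname{clip}(2z)$ equals $z_j/Z$ outside $\mathcal B_j$. On $\mathcal B_j$ it differs from $z_j/Z$ by at most $|z_j|/Z$. By Eq. (C2) and Cauchy–Schwarz,

$$
\mathbb E\,\sigma_jg_{f_\sigma}(x_j)\ge\frac{c_{jj}-\epsilon/2}Z .
$$

Summing over $j$ gives $w(J)\ge|J|\epsilon/(2Z)$. By Eq. (C1), $D\ge r/(64L^2Z^2)\ge r/(CL^5)$.

Finally, $\operatorname{clip}(2z)$ is the average of $\operatorname{sgn}(z+\xi)$ over $\xi\in[-\frac12,\frac12]$. Shifting the intercept of $f_\sigma$ by $\xi$ keeps it in $\mathcal H_\Lambda$. The same bound on $w(J)$ therefore holds for $g_f=\mathbb E\operatorname{sgn}z$. ∎

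### 2. From readouts to hard distributions

**Lemma C2.** *Every training procedure has expected excess risk at least $\frac1{46}\sqrt{D/m}$ on some distribution.*

*Proof.* We use an Assouad-type prior. Let $J$ attain $D$, and put $n=|J|$ and $\beta=\sqrt{n/(128m)}$. Draw uniform signs $\sigma$. Let $x$ be uniform on $J$, with $\mathbb E[y|x_j]=\beta\sigma_j$. The excess risk, averaged over $\sigma$, is

$$
\frac\beta{2n}\Big[\sqrt{Dn}-\mathbb E\sum_j\zeta_j\,g_{\hat f}(x_j)\Big],\qquad\zeta_j=\mathbb E[\sigma_j|\mathcal D]. \tag{C3}
$$

Each label observed at $x_j$ carries at most $\beta^2$ nats of information about $\sigma_j$, and there are $m/n$ such labels on average. Pinsker's inequality gives $\mathbb E\zeta_j^2\le2\beta^2m/n=1/64$.

Given the sampled inputs, the $\zeta_j$ are independent and symmetric. Their signs may therefore be taken uniform and independent of their moduli. Write $|\zeta_j|=\int_0^1\mathbf 1[|\zeta_j|>s]\,ds$, and use $w(J')\le\sqrt{D|J'|}$ for all $J'\subseteq J$. The inequalities of Jensen and Chebyshev then give

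$$
\mathbb E\sup_f\sum_j\zeta_jg_f(x_j)
\le\int_0^1\mathbb E\,w\big(\{j:|\zeta_j|>s\}\big)\,ds
\le\sqrt{Dn}\int_0^1\min\Big\{1,\frac1{8s}\Big\}ds
<\frac{\sqrt{Dn}}2 .
$$

Thus the average (C3) is at least $\frac\beta4\sqrt{D/n}\ge\frac1{46}\sqrt{D/m}$, and some $\sigma$ attains at least the average. ∎

## Appendix D: Unregularized readouts

### 1. Proof of Theorem 3

Let $g_f=\mathbb E\operatorname{sgn}z$. The loss is $(1-yg_f)/2$, so $2\mathfrak R_{\mathcal D}$ is the Rademacher complexity of the functions $g_f$. Choose any readout $f_\sigma$ for each sign vector, and put $c_i=\mathbb E\,\sigma_ig_{f_\sigma}(x_i)$. It suffices to show that

$$
\frac1m\sum_ic_i\le4S\sqrt{\frac{K\ln(7K)}m}. \tag{D1}
$$

We turn these readouts into a communication protocol. The construction combines entanglement-assisted rejection sampling, as used in Ref. [24], with the information-causality argument of Ref. [25].

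*Shared state.* Let $\tau$ attain the minimum in Eq. (4), and put $n=\lceil SK\rceil\le2SK$. A sender and a receiver share $n$ purifications of $\tau/K$, with the receiver holding the purifying systems $E$. Since $\rho_i/K\le\tau/K$, the receiver has for each $i$ a two-outcome measurement on one copy that succeeds with probability $1/K$. On success, it leaves the sender's system in the state $\rho_i$.

*Message.* The sender knows $\sigma$ and measures all $n$ systems with the POVM of $f_\sigma$. Let $v_1,\dots,v_n$ be the outcome values, each increased by the intercept. The message $X$ is the table of $\operatorname{sgn}\sum_{j\in J}v_j$ over all subsets $J\subseteq\{1,\dots,n\}$ of size $S$.

This table is a labeling of $\binom nS$ points of $\mathbb R^n$ by a homogeneous halfspace. Such halfspaces have VC dimension $n$. By Sauer's lemma [19], the number of possible tables is at most

$$
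\Big(1+\binom nS\Big)^n\le\big(1+(2eK)^S\big)^n\le(7K)^{nS}.
$$

The state of $E$ is independent of $\sigma$, and $X$ is classical. Since the signs are independent, the chain rule for mutual information gives

$$
\sum_iI(\sigma_i:XE)\le I(\sigma:XE)=I(\sigma:X|E)\le nS\ln(7K). \tag{D2}
$$

*Decoding.* To guess $\sigma_i$, the receiver applies the $i$th measurement to every copy. If there are at least $S$ successes, the receiver outputs the table entry for the first $S$ of them. Otherwise the output is a uniform sign.

A median of a binomial variable is at least the integer part of its mean [26]. The first case therefore has probability $\pi_0\ge1/2$, which does not depend on $i$ or $\sigma$. The two parties' measurements commute. Given the pattern of successes, the $S$ selected outcomes are thus independent shots of $f_\sigma$ on $\rho_i$.

The guess consequently has correlation $\pi_0c_i$ with $\sigma_i$. Data processing and Pinsker's inequality give $I(\sigma_i:XE)\ge(\pi_0c_i)^2/2\ge c_i^2/8$. With Eq. (D2), this yields $\sum_ic_i^2\le16S^2K\ln(7K)$. Cauchy–Schwarz now proves Eq. (D1). ∎

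### 2. Proof of Corollary 2

**(a)** We use the exponential strong converse of Cheng and Tomamichel [27]. For every finite-dimensional channel and every $R>\mathsf C$, there is $c>0$ such that, for large $N$, any code with at least $2^{NR}$ messages over $N$ channel uses has success probability at most $e^{-cN}$.

The states $\rho_0(x_i)$ form such a code, and its optimal success probability is $K/m$. Since $\ln(7K)\le\ln(7m)=O(N)$ and $S=e^{o(N)}$, Theorem 3 gives the claim.

**(b)** Choose $R<R'<\mathsf C$. By the definition of capacity, there are codes with $k=\lceil2^{NR'}\rceil$ messages and maximal error $\epsilon_N\to0$. Use their codewords as the states $\rho_0(x)$. Take $x$ uniform, and assign an independent uniform label to each input.

Consider the decoding POVM, with each outcome valued by the label of its message. This readout errs only if at least half of the shots are decoded incorrectly. By Markov's inequality, its risk is at most $2\epsilon_N$.

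A training procedure sees at most $m$ of the labels, and the others are independent of its output. Its risk, averaged over labelings, is therefore at least $\frac12(1-m/k)=\frac12-o(1)$. Some labeling attains at least this average. ∎

## References

[1] V. Heyraud, Z. Li, Z. Denis, A. Le Boité and C. Ciuti, "Noisy quantum kernel machines," arXiv:2204.12192.

[2] M. Schuld, "Supervised quantum machine learning models are kernel methods," arXiv:2101.11020.

[3] J. Xu, D. Zeng, J. Paisley and Q. Zhao, "Entanglement and noise as spectral knobs of quantum kernel classifiers," arXiv:2606.20183.

[4] L. Banchi, J. Pereira and S. Pirandola, "Generalization in quantum machine learning: a quantum information standpoint," PRX Quantum **2**, 040321 (2021).

[5] L. Banchi, J. L. Pereira, S. T. Jose and O. Simeone, "Statistical complexity of quantum learning," arXiv:2309.11617.

[6] H.-C. Cheng, M.-H. Hsieh and P.-C. Yeh, "The learnability of unknown quantum measurements," arXiv:1501.00559.

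[7] J.-Y. Ryu, T. Hur and D. K. Park, "Margin-based generalization for quantum machine learning with classical data encoding," arXiv:2610.24426.

[8] F. O. Catak, "Measurement-budget allocation in quantum learning with finite-shot generalization guarantees," arXiv:2608.24891.

[9] F. Hu et al., "Tackling sampling noise in physical systems for machine learning applications: fundamental limits and eigentasks," arXiv:2307.16083.

[10] F. Hu and X. Gao, "Generalization error in quantum machine learning in the presence of sampling noise," arXiv:2410.14654.

[11] G. Lo Monaco et al., "Who can sample forever? Shot noise effects in quantum linear regression," arXiv:2610.12015.

[12] H. J. Li et al., "Learning capacity of noisy quantum temporal processors," arXiv:2612.07737.

[13] H. Yuen, R. Kennedy and M. Lax, "Optimum testing of multiple hypotheses in quantum detection theory," IEEE Trans. Inf. Theory **21**, 125 (1975).

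[14] T. Zhang, "Learning bounds for kernel regression using effective data dimensionality," Neural Comput. **17**, 2077 (2005).

[15] C. M. Bishop, "Training with noise is equivalent to Tikhonov regularization," Neural Comput. **7**, 108 (1995).

[16] C. King, "The capacity of the quantum depolarizing channel," IEEE Trans. Inf. Theory **49**, 221 (2003).

[17] H.-C. Cheng and L. Gao, "Error exponent and strong converse for quantum soft covering," IEEE Trans. Inf. Theory **70**, 3499 (2024); H.-C. Cheng, L. Gao, S.-B. Li and H. Qiu, arXiv:2611.34468.

[18] S. Arunachalam, Y. Quek and J. Smolin, "Private learning implies quantum stability," arXiv:2102.07171.

[19] M. Mohri, A. Rostamizadeh and A. Talwalkar, *Foundations of Machine Learning*, 2nd ed. (MIT Press, 2018).

[20] N. Srebro, K. Sridharan and A. Tewari, "Smoothness, low noise and fast rates," Adv. Neural Inf. Process. Syst. **23** (2010).

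[21] N. Alon, S. Ben-David, N. Cesa-Bianchi and D. Haussler, "Scale-sensitive dimensions, uniform convergence, and learnability," J. ACM **44**, 615 (1997).

[22] I. Pinelis, "Optimum bounds for the distributions of martingales in Banach spaces," Ann. Probab. **22**, 1679 (1994).

[23] L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp, "Matrix concentration inequalities via the method of exchangeable pairs," Ann. Probab. **42**, 906 (2014).

[24] R. Jain, J. Radhakrishnan and P. Sen, "Prior entanglement, message compression and privacy in quantum communication," Proc. 20th IEEE Conference on Computational Complexity (2005).

[25] M. Pawłowski et al., "Information causality as a physical principle," Nature **461**, 1101 (2009).

[26] R. Kaas and J. M. Buhrman, "Mean, median and mode in binomial distributions," Stat. Neerl. **34**, 13 (1980).

[27] H.-C. Cheng and M. Tomamichel, "No information transmission through quantum channels above capacity," arXiv:2609.08998.
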